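# On planes in affine three-space and the symmetries of their complements

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $H$ be a closed surface in the complex affine space $\mathbf A^3$ that is isomorphic to $\mathbf A^2$, and let $f$ generate its ideal. One calls $H$ *rectifiable*, and $f$ a *coordinate*, if some automorphism of $\mathbf A^3$ transforms $f$ into a linear form. Lines in $\mathbf A^2$ are always rectifiable, by the theorem of Abhyankar–Moh and Suzuki ([AM], [Su]), and the Abhyankar–Sathaye conjecture predicted the same in every dimension. It has recently been disproved in $\mathbf A^n$ for $n\ge4$ ([OA]), so planes in $\mathbf A^3$ are the only case left. There it is known for equations $a(x,y)z^n+b(x,y)$ ([Sa], [Wr]), and when the general fiber of $f$ is a plane ([Ka]). Planes of degree four are studied in [Oh] and [Ku].

The geometric arguments in two variables have two steps. First one shows that the fibers of $f$ form a bundle, and then one uses the bundle to straighten the curve. Vistoli ([Vi]) does this with the minimal normal compactification of $f$. Lin and Zaidenberg ([LZ]) use an action of $\mathbf G_m$ on the complement of the curve.

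Our first result (Theorem 1) settles the second step in three variables: if the complement of $H$ carries a nontrivial action of a connected algebraic group, then $H$ is rectifiable. We only need $H$ to be smooth, with the homology of a point. The action is not assumed to extend to $\mathbf A^3$, and in general it does not; think of $x\mapsto\lambda x+(\lambda-1)/z$ on the complement of $z=0$. Such actions are the main difficulty.

Our second result (Theorem 2) holds for every plane: the form $dx\wedge dy\wedge dz/df$ has a pole at infinity on the general fiber of $f$. For a line in $\mathbf A^2$ the analogous statement says that the general fiber, which has one branch at infinity, has genus 0, and this is equivalent to the Abhyankar–Moh–Suzuki theorem. As a consequence, the tube $|f|\le1$ has infinite volume, and the curve at infinity of a plane of degree $d$ has log canonical threshold at most $3/d$.

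Neither result is purely topological. Both fail for the plane $y=0$ in the contractible Koras–Russell threefold $x+x^7y+z^2+t^3=0$.

We do not prove the full conjecture in dimension three. Theorem 1 reduces it to finding one continuous symmetry of the complement. Theorem 2 is proved by constructing such a symmetry, through Hodge theory, when the fibers have finite volume.

## 2 Acknowledgments

Several ideas are borrowed. Passing to the leading part of a derivation, in order to tell $\mathbf A^3$ from other threefolds, is the method of Makar-Limanov, Kaliman and Derksen (see [KML]). The use of Smith theory in Lemma 5 follows Koras and Russell ([KR]). Lemma 7 adapts to a family the computation of [AM] with approximate roots. Lemma 1 is a Leray argument in the spirit of [Vi]. No novelty is claimed for Lemmas 1, 2, 3 and 7.

## 3 The results

We work over $\mathbf C$. Throughout, $H\subset\mathbf A^3$ is a smooth closed surface with the integral homology of a point, and $f\in A=\mathbf C[x,y,z]$ generates its ideal. We set
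$$U=\mathbf A^3\setminus H,\qquad B=A[1/f],\qquad \omega=dx\wedge dy\wedge dz,$$
and call $F$ a general fiber of $f$. A *line* is a closed curve isomorphic to $\mathbf A^1$, and $\bar\kappa$ is the logarithmic Kodaira dimension.

**Theorem 1.** *If a connected algebraic group acts nontrivially on $U$, then $f$ is a coordinate.*

This applies, for example, whenever $U$ is abstractly isomorphic to the complement of a weighted homogeneous surface.

**Corollary 1.** *If $f\colon U\to\mathbf G_m$ is an étale locally trivial bundle with a linear algebraic structure group, then $f$ is a coordinate.*

Indeed, over $\mathbf G_m$ such a structure group reduces to a finite cyclic group $\mu$ ([CGP]; the unipotent radical plays no role over an affine base). Thus $U\simeq(F\times\mathbf G_m)/\mu$, and $\mathbf G_m$ acts on $U$.

**Theorem 2.** *The form $\omega/df$ on $F$ does not extend holomorphically to a smooth projective model of $F$.*

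**Corollary 2.** *The set $\{|f|\le1\}$ has infinite Euclidean volume. If $f$ has degree $d$ and leading form $f_d$, then the divisor $f_d=0$ in $\mathbf P^2$ has log canonical threshold at most $3/d$.*

**Proof.** A 2-form with a pole is not square integrable, so the first statement follows by integrating along the fibers.

Suppose that the threshold exceeds some $c>3/d$. By the semicontinuity theorem of [DK], the integrals of $|r^{-d}f(rx,ry,rz)|^{-2c}$ over the shell between the spheres of radii 1 and 2 stay bounded as $r\to\infty$. Hence the part of $\{|f|\le1\}$ between the radii $r$ and $2r$ has volume $O(r^{6-2cd})$. Summing over $r=2^n$ gives a finite volume, a contradiction. ♣

Both theorems rest on the following fact. Call $T$ the monodromy of $F$ around $0$.

**Lemma 1.** *The sheaves $\mathrm R^jf_*\mathbf Q$ are local systems on $\mathbf C^*$. For $j>0$, the characteristic polynomial of $T$ on any $T$-stable subquotient of $\mathrm H^j(F,\mathbf Q)$ takes the value $\pm1$ at $1$.*

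**Proof.** By the Gysin sequence, $f\colon U\to\mathbf C^*$ is an isomorphism on cohomology with coefficients in any field $\Lambda$. Constructible sheaves on $\mathbf C^*$ have no $\mathrm H^2$, so the Leray spectral sequence degenerates. Since $f$ is irreducible, $F$ is connected and $f_*\Lambda=\Lambda$. Hence for $j>0$ the sheaf $\mathcal G=\mathrm R^jf_*\Lambda$ has no cohomology on $\mathbf C^*$.

In particular $\mathcal G$ has no section with finite support, so no stalk has dimension larger than the generic rank $r$. Since
$$0=\chi(\mathbf C^*,\mathcal G)=\sum_t(\dim\mathcal G_t-r),$$
it is a local system. The vanishing of its cohomology says that $T-1$ is invertible. Taking $\Lambda=\mathbf F_p$ for all $p$, we get $\det(T-1)=\pm1$ on $\mathrm H^j(F,\mathbf Q)$. The assertion passes to monic integral factors of the characteristic polynomial. ♣

We shall use the following consequence three times.

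(P) *Let $\Sigma\to\Sigma'$ be a surjection of finite sets on which $T$ acts compatibly. If $\mathbf Q^\Sigma/\mathbf Q^{\Sigma'}$ is a $T$-stable subquotient of $\mathrm H^2(F,\mathbf Q)$, then $\Sigma\to\Sigma'$ is bijective.*

In fact, over an orbit in $\Sigma'$ whose points have $k$ preimages each, the characteristic polynomial takes the value $k$ or $0$ at $1$.

**Proof of Theorem 1.** A connected group acting faithfully on an affine variety is affine, so we may assume that the group is $\mathbf G_a$ or $\mathbf G_m$. The next lemma covers the first case.

**Lemma 2.** *If $B$ has a nonzero locally nilpotent derivation, then $f$ is a coordinate.*

**Proof.** The derivation kills the unit $f$, and after multiplication by a power of $f$ it preserves $A$. Its kernel in $A$ is a polynomial ring $\mathbf C[p,q]$ ([Mi]), and $\pi=(p,q)\colon\mathbf A^3\to\mathbf A^2$ is surjective ([Bo]). The curve $f=0$ in $\mathbf A^2$ is smooth, because $df\neq0$ on $H$. It is dominated by $H$, so its first Betti number is 0 and it is a line. By [AM] we may assume that $f=p$.

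The map $\pi$ is a trivial $\mathbf A^1$-bundle outside a curve. The preimage of this curve is reduced, because irreducible elements of the kernel stay irreducible in $A$. Hence $q\colon F\to\mathbf A^1$ has reduced fibers, and is a trivial bundle outside a finite set $\Sigma'$. If $\Sigma$ is the set of components of the fibers over $\Sigma'$, the Gysin sequence gives $\mathrm H^2(F,\mathbf Q)=\mathbf Q^\Sigma/\mathbf Q^{\Sigma'}$.

By (P) all fibers of $q$ are integral, so $q$ is a bundle ([KM]) and $F\simeq\mathbf A^2$. A polynomial in three variables with general fiber $\mathbf A^2$ is a coordinate ([Ka]). ♣

From now on $\mathbf G_m$ acts faithfully on $U$, and we assume, aiming at a contradiction, that

(N) *$B$ has no nonzero locally nilpotent derivation.*

Then $U$ contains no open cylinder $V\times\mathbf A^1$. Indeed, $B$ is factorial, so an affine cylinder has the form $\operatorname{Spec}B[1/h]$. The translation field times a power of $h$ would then contradict (N).

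The action is a grading $B=\bigoplus B_n$, for which the unit $f$ is homogeneous. We call $d$ its degree in this grading, and may assume that $d\ge0$. Let $\xi$ be the derivation that multiplies $B_n$ by $n$.

**Lemma 3.** *The action does not extend to $\mathbf A^3$.*

**Proof.** Suppose that it does. Actions of $\mathbf G_m$ on $\mathbf A^3$ are linearizable ([KKMR]), so we may assume that $x,y,z$ are homogeneous. If $H$ is fixed pointwise it is a linear plane, against (N). Otherwise $H$ is $\mathbf A^2$ with a linear action, as is every smooth acyclic affine $\mathbf G_m$-surface ([Ry]).

We may assume that $H$ contains the origin, and has homogeneous coordinates $a,b$ vanishing there. The degrees of $a,b,f$ are those of $x,y,z$ in some order. If they are all positive or all negative, then after a linear change $f=x+g(y,z)$, against (N).

In all other cases one variable, say $z$, divides every homogeneous polynomial that vanishes at the origin and has the same degree as $z$. Take for $z$ the only variable of positive degree, or the only one of negative degree, or failing this the only one of degree 0. Then either $f$ is proportional to $z$, or one of $a,b$ is proportional to $z|_H$. In the second case $f$ defines a line over $\mathbf C(z)$, so $f_y\partial_x-f_x\partial_y$ is locally nilpotent by [AM]. Both cases contradict (N). ♣

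So $\xi$ has a pole of some order $k\ge1$ along $H$. The field $f^k\xi$ is tangent to $H$, and induces a nonzero derivation $\xi_0$ of $\mathcal O(H)$. This derivation kills the restriction of every homogeneous element of $A$.

**Lemma 4.** *We have $\bar\kappa(U)=-\infty$.*

**Proof.** Let $\eta$ be a nonzero logarithmic $m$-canonical form on $U$. Choose an invariant open subset $V\times\mathbf G_m$ of $U$, with coordinate $u$ on the second factor. Since $\eta$ is logarithmic at $u=0$ and at $u=\infty$, it equals $\eta_V\cdot(du/u)^m$, where $\eta_V$ is a logarithmic form on $V$.

Contracting each of the $m$ factors of $\eta$ with $\xi$ gives the pullback of $\eta_V$, up to sign. This is a regular section of $\Omega^2(\log H)^{\otimes m}$ at the generic point of $H$, where $f^k\xi$ is a nonvanishing logarithmic vector field. Hence $\eta$ vanishes along $H$ to order at least $km$ as a section of $\Omega^3(\log H)^{\otimes m}$. So $\eta$ is regular on $\mathbf A^3$, contradicting $\bar\kappa(\mathbf A^3)=-\infty$. ♣

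*The case $d=0$.* If the nonzero degrees occurring in $B$ all have the same sign, then $U$ is a bundle of affine spaces over its fixed locus, and so contains a cylinder. Thus both signs occur, and $U\to\operatorname{Spec}B_0$ has general fiber $\mathbf G_m$.

The invariant $\bar\kappa$ is superadditive for morphisms of relative dimension one ([Kw]). Applying this to $U\to\operatorname{Spec}B_0\to\mathbf G_m$ and using Lemma 4, we see that the second map has general fiber $\mathbf A^1$. So if $K=\mathbf C(f)$, the degree 0 part of the factorial ring $B_K=K\otimes_{\mathbf C[f]}B$ is a polynomial ring $K[w]$. The units of $B_K$ lie in $K$, since by Lemma 1 there is no nonzero $T$-invariant class in $\mathrm H^1(F,\mathbf Q)$.

Let $p,q$ be homogeneous primes of $B_K$, of positive and negative degree respectively. Suppose that $p'$ is another homogeneous prime of positive degree. Two monomials $p^aq^b$ and $p'^{a'}q^{b'}$ of degree 0 cannot be coprime in $K[w]$. Their greatest common divisor there has degree 0, yet is a positive power of $q$, which is absurd. So $p$ is unique, and likewise $q$. It follows that
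$$B_K=K[w,p,q]/(p^aq^b-P(w)),\qquad \gcd(a,b)=1.$$

The roots of $P$ are simple, by smoothness. If $\Sigma$ is the set of roots, the Leray sequence of $w\colon F\to\mathbf A^1$ gives $\mathrm H^2(F,\mathbf Q)=\mathbf Q^\Sigma/\mathbf Q$. By (P) the polynomial $P$ is linear, so $F\simeq\mathbf A^2$, and [Ka] contradicts (N).

*The case $d>0$.* We may take $F=\{f=1\}$. Set $R=\mathcal O(F)$. The group $\mu$ of $d$-th roots of unity acts faithfully on $F$, a generator of it induces $T$, and $U=(F\times\mathbf G_m)/\mu$. Since $B$ is factorial, every invariant divisor on $F$ is the divisor of a semi-invariant function.

By Lemma 4 we have $\bar\kappa(F)=-\infty$, so $F$ contains an open cylinder $C\times\mathbf A^1$ ([MS1]). We call the family of its general lines a *ruling*. No ruling is $\mu$-invariant, since an invariant one would give a cylinder in $U$. So $F$ has at least two rulings.

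It follows that $F$ is rational and that its units are constant. Moreover, no nonconstant function $F\to\mathbf A^1$ has two multiple fibers, because such a function is constant on a general line of each ruling.

We need three more lemmas, whose proofs we postpone.

**Lemma 5.** *No nonempty disjoint union of lines in $F$ is stable under $\mu$.*

**Lemma 6.** *There is a $\mu$-stable filtration $\mathbf C=R_0\subset R_1\subset\cdots$ of $R$, with finitely generated Rees algebra, such that the cone $Q=\operatorname{Spec}\operatorname{gr}R$ has the following properties. It is smooth outside its vertex. If $\zeta$ generates $\mu$ and $\varepsilon$ is a dilation of $Q$ of finite order, then no nonempty disjoint union of lines in $Q$ missing the vertex is stable under $\zeta\varepsilon$.*

Let $\mathbf k=\bigcup_n\mathbf C((s^{1/n}))$, and let $\mathfrak m$ be the set of its elements of positive order.

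**Lemma 7.** *Let $y,z\in\mathbf C[[\theta,s]]$ have no constant term, and not both be divisible by $s$. Assume that the map $\theta\mapsto(y,z)$ from $\mathfrak m$ to $\mathbf k^2$ is injective, with nowhere vanishing derivative. Then the plane branch that is the image of $\theta\mapsto(y(\theta,0),z(\theta,0))$ is smooth.*

Let us see how these finish the proof. Choose semi-invariant elements $r_i\in R$ whose leading terms generate $\operatorname{gr}R$, and call $\delta_i>0$ the degrees of these leading terms. Each $r_i$ is the restriction of a unique homogeneous $p_i\in A$ not divisible by $f$. Say $p_i\in B_{n_i}$, and put
$$\rho_1=\max_i\,n_i/\delta_i .$$

Any derivation of $B$ is a finite sum of homogeneous ones. If it is locally nilpotent on $A$, its highest component is locally nilpotent on the algebra $A^+$ spanned by the highest terms of the elements of $A$. The same holds for the lowest component and the algebra $A^-$ of lowest terms. Both algebras contain $f$, and $A^\pm[1/f]=B$.

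*(a) Suppose that $\rho_1\le0$.* An invariant monomial in the $r_i$ is the restriction of an element of $A\cap B_0$, namely the same monomial in the $p_i$ times a nonnegative power of $f$. Hence $B_0\subset A$.

Since $d>0$, one of the variables, say $x$, has a highest term $\bar x$ of degree $n>0$. The highest component of $\partial/\partial y$ kills $\bar x$. Now $\bar x^d\in f^nB_0$, so $f$ divides $\bar x^d$ in $A^+$. The kernel of a locally nilpotent derivation is closed under taking factors, so this component kills $f$. It is therefore locally nilpotent on $B$, against (N).

*(b) Suppose that $\rho_1>0$, and that the $p_i$ with $n_i/\delta_i=\rho_1$ have no common zero on $H$.* These functions define a map from $H$ to an affine space. They are killed by $\xi_0$, so its image has dimension at most one.

The image is closed. Indeed, if its closure is a curve, the normalization of this curve is dominated by $H$, so it is $\mathbf A^1$; and $H$ maps onto it, having no nonconstant units.

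Thus some polynomial $P$ vanishes on the image and has $P(0)=1$. The element $P((p_i))/f$ lies in $A$, and its lowest term is $1/f$. So $A^-=B$, and the lowest component of $\partial/\partial x$ contradicts (N).

*(c) Suppose that $\rho_1>0$, and that these $p_i$ have a common zero on $H$.* Choose affine functions $\tau,\tau'$ such that $\tau,\tau',f$ are local parameters at this point, and no $p_i$ vanishes identically on the branch $\tau'=f=0$. Setting $\tau'=0$ and $f=s^d$ turns each $p_i$ into a series $p_i(\tau)\in\mathbf C[[\tau,s^d]]$.

Each $\tau\in\mathfrak m$ gives a point of $U(\mathbf k)$. Acting on it with $s^{-1}$ we get a point $j(\tau)\in F(\mathbf k)$, with
$$r_i(j(\tau))=s^{-n_i}p_i(\tau).$$
Since $\tau$ is recovered from $j(\tau)$ by a regular function over $\mathbf k$, the map $j$ is injective, with nowhere vanishing derivative. Put
$$\rho(\tau)=\max\Bigl(0,\ \max_i\frac{n_i-\operatorname{ord}p_i(\tau)}{\delta_i}\Bigr).$$
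By the choice of the point, $\rho(\tau)<\rho_1$ on $\mathfrak m$.

By Weierstrass preparation, $\operatorname{ord}p_i(\tau)=\sum_c\operatorname{ord}(\tau-c)$, where $c$ runs over the roots of $p_i$ in $\mathfrak m$. Replacing $\tau$ by the nearest root of $\prod p_i$ decreases none of these orders. So $\rho$ attains its minimum $\rho_0$, a rational number with $0\le\rho_0<\rho_1$.

The set $\mathcal D$ where $\rho=\rho_0$ is defined by the conditions $\operatorname{ord}p_i\ge n_i-\rho_0\delta_i$. Those with positive right side, and there is at least one, define finite unions of discs $\operatorname{ord}(\tau-c)\ge e$, with $e>0$ rational and $c$ a root of $p_i$. The other conditions are vacuous. Two discs are nested or disjoint, so $\mathcal D$ is a finite disjoint union of discs, each maximal for one of the conditions.

On such a disc put $\tau=c+s^e\theta$. The functions
$$s^{\rho_0\delta_i-n_i}\,p_i(\tau)\tag{1}$$
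lie in $\mathbf C[\theta][[s^{1/n}]]$ for a suitable $n$. By maximality, one of them reduces to a nonzero polynomial that vanishes at $\theta=0$.

If $\rho_0=0$, the reductions of (1) define a nonconstant map $\mathbf A^1\to F$. If $\rho_0>0$, they define a nonconstant map $\mathbf A^1\to Q$, which misses the vertex because $\rho_0$ is minimal. In both cases (1) is a map to the smooth locus of a flat family of surfaces over $\mathbf C[[s^{1/n}]]$, namely the Rees family with parameter $s^{\rho_0}$. Let $\Delta$ be the union of the curves obtained in this way in the special fiber.

The curve $\Delta$ has a symmetry. The automorphism $s^q\mapsto e^{2\pi iq/d}s^q$ of $\mathbf k$ preserves $\mathcal D$. Applying it to $\tau$ multiplies the reduction of (1) by $\zeta^{n_i}\varepsilon^{\delta_i}$, where $\zeta=e^{2\pi i/d}$ and $\varepsilon=e^{-2\pi i\rho_0/d}$. So $\Delta$ is stable under $\zeta\varepsilon$, and $\varepsilon=1$ if $\rho_0=0$.

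The curve $\Delta$ is also smooth. Take relative formal coordinates $y,z$ at one of its points. Each preimage of the point gives a pair of series as in Lemma 7, so each branch is smooth. Suppose that two preimages, with local parameters $\theta_1,\theta_2$, give different branches. Then the ring
$$\mathbf C[[\theta_1,\theta_2,s^{1/n}]]/(y_1-y_2,\ z_1-z_2)$$
has dimension at least 1, and has dimension 0 modulo $s$. So it has a point with values in $\mathfrak m$, contradicting the injectivity of $j$.

Thus $\Delta$ is a disjoint union of lines. This contradicts Lemma 5 if $\rho_0=0$, and Lemma 6 if $\rho_0>0$. It remains to prove the three lemmas.

**Proof of Lemma 5.** We first exhibit $F$ as a cyclic cover of $\mathbf A^2$ branched along lines.

The surface $S=F/\mu$ has cyclic quotient singularities, its smooth locus has $\bar\kappa=-\infty$, and by Lemma 1 it has the rational homology of a point. Such an affine surface has a fibration $\varphi\colon S\to\mathbf A^1$ with general fiber $\mathbf A^1$ and all fibers irreducible ([MS2]; the other surfaces in that classification have a noncyclic singularity). Multiple fibers of $\varphi$ remain multiple on $F$. So we may assume that all fibers are reduced, except that $\varphi^{-1}(0)$ has multiplicity $m\ge1$.

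On $F$ we can write $\varphi=\psi^m$ with $\psi$ semi-invariant. Let $N\subset\mu$ be the stabilizer of $\psi$, and put $S'=F/N$. Then $\psi\colon S'\to\mathbf A^1$ is the normalized pullback of $\varphi$ by the $m$-th power map, so $S'\to S$ is unramified in codimension one. The fibers of $\psi$ are reduced, and those over $\mathbf C^*$ are lines. If $\Sigma$ is the set of components of $\psi^{-1}(0)$, then
$$\mathbf Q^\Sigma/\mathbf Q=\mathrm H^2(S',\mathbf Q)\subset\mathrm H^2(F,\mathbf Q).$$
By (P) and [KM], $S'\simeq\mathbf A^2$. The cyclic group $\mu/N$ acts freely outside the line $\psi=0$, and faithfully on this line, so at most one point of $S'$ has a nontrivial stabilizer.

Suppose that a subgroup $\mu_p\subset N$ of prime order fixes a curve in $F$. Since $U$ has the homology of a circle, Smith's inequality bounds the sum of the Betti numbers of $U^{\mu_p}$ by 2. But $U^{\mu_p}$ has the rational homology of $(F^{\mu_p}/\mu)\times S^1$. As $F^{\mu_p}$ is smooth, $F^{\mu_p}/\mu$ is a line. Its preimage $F^{\mu_p}/N$ in $S'$ is a smooth cover of this line branched over at most one point, hence a disjoint union of lines. So all components of the branch curve of $F\to S'$ are lines.

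Now let $\Delta\subset F$ be an invariant disjoint union of lines, and $L$ one of them. Then $\Delta/N$ is a disjoint union of lines in $\mathbf A^2$. By [AM] the image $L'$ of $L$ is the zero set of a coordinate $q$. The other components of $\Delta/N$ are fibers of $q$, so $\mu$ permutes the fibers of $q$.

We claim that the branch lines other than $L'$ have total intersection number at most 1 with $L'$. Let a curve $M\ne L$, fixed by $g\in N\setminus\{1\}$, meet $L$ at a point $a$. Then $g$ preserves $L$, and acts nontrivially on it, because the fixed locus of $g$ is smooth. So $a$ is the unique point of $L$ fixed by the stabilizer of $L$ in $N$.

The stabilizer of $a$ is diagonal in local coordinates $y_1,y_2$ with $L=\{y_2=0\}$ and $M=\{y_1=0\}$. It is generated by reflections, since $S'$ is smooth. Hence powers of $y_1$ and $y_2$ are local coordinates on $S'$, and the claim follows.

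The degree of $q$ on a line other than $L'$ is the intersection number of that line with $L'$. So a general fiber of $q$ meets the branch curve at most once, and its preimage in $F$ is a disjoint union of lines. These lines form an invariant ruling, a contradiction. ♣

**Proof of Lemma 6.** We start from a remark: *no smooth equivariant completion of $F$ has as its boundary a chain of invariant rational curves.*

Suppose there is one. The chain is not negative definite, so after contracting $(-1)$-curves some component has nonnegative self-intersection. Blowing up nodes, or first a fixed point if there is only one component, we make this self-intersection 0. If the component is not at an end of the chain, elementary transformations at its nodes raise the self-intersection of its left neighbor as much as we like. Continuing, we reach a 0-curve at an end. Its pencil gives an invariant ruling, which is impossible.

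Now take an equivariant completion $(\overline F,D)$ with simple normal crossings, and run the $\mu$-equivariant minimal model program for $K_{\overline F}+D$ (see [KoM]). It ends with a dlt pair $(Y,E)$ carrying an equivariant Mori fibration. Here $E\neq0$, because $D$ supports an ample divisor.

If the base of the fibration were a curve, a general fiber would be a $\mathbf P^1$ meeting $E$ at most once and avoiding the images of the contracted curves. This would give an invariant ruling. So $Y$ has invariant Picard number one, and $E$ and $-(K_Y+E)$ are ample. By adjunction $E$ is either a $\mathbf P^1$, or a union of two copies $E_1,E_2$ of $\mathbf P^1$ crossing at a smooth point, each containing at most one singular point of $Y$.

If $E_1$ and $E_2$ are both invariant, suitable multiples of them span an invariant pencil. A weighted blowup of the node resolves it, and is crepant for $K_Y+E$. We get an invariant ruling as before.

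So $\mu$ is transitive on the components of $E$. No curve meeting $F$ has been contracted, since an invariant equation of its orbit would be a nonconstant function on $Y$ whose divisor is a multiple of $E$. As $D$ is connected, $F=Y\setminus E$.

If $E_1$ and $E_2$ are exchanged, resolve $Y$ and blow up the node. The boundary becomes a chain, made of the new curve and two disjoint arms that are exchanged by a generator of $\mu$. Its components are numerically independent, because $F$ has no nonconstant units. By the Hodge index theorem the arms are negative definite, and we contract them.

Thus in all cases we may assume that $E\simeq\mathbf P^1$ is ample, that $(Y,E)$ is plt, and that $(K_Y+E)\cdot E<0$. Since $K_F$ is trivial, $-(K_Y+E)$ is ample. The singular points of $Y$ are cyclic quotients, whose orders $m_i$ satisfy $\sum(1-1/m_i)<2$.

Put $R_n=\mathrm H^0(Y,nE)$. By Kawamata–Viehweg vanishing,
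$$\operatorname{gr}R=\bigoplus_{n\ge0}\mathrm H^0(E,\lfloor nE|_E\rfloor).$$
So $Q$ minus its vertex is a Seifert bundle over $E$, with isotropy of order $m_i$ over the singular points of $Y$. Because of the inequality above, $Q=\mathbf A^2/G$ for a finite group $G$ acting freely outside the origin, and the dilations lift, after an isogeny, to a linear action with positive weights (see [Pi]).

Let $G'\supset G$ be the finite group of all lifts of powers of $\zeta\varepsilon$. It commutes with the dilations, so we may assume that it is linear too. A union of lines as in the statement lifts to a $G'$-stable disjoint union of lines in $\mathbf A^2$. By [AM] these are fibers of a coordinate $q$, so $G'$ preserves the line spanned by $dq$ at the origin. Hence $G'$ is abelian, and can be diagonalized together with the dilations.

The two axes then give two points of $E$ that are fixed by $\zeta$ and include all the singular points of $Y$. The minimal resolution of $Y$ contradicts our first remark. ♣

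**Proof of Lemma 7.** We may assume that $n=\operatorname{ord}y(\theta,0)\le\operatorname{ord}z(\theta,0)$ and that $n>1$. The ring $\mathbf C[[\theta,s]]$ is free of rank $n$ over $\mathbf C[[y,s]]$. Let $G\in\mathbf C[[y,s]][Z]$ be the characteristic polynomial of $z$.

Up to a unit, $G_Z(z)$ is the product of $\partial y/\partial\theta$ with the resultant in $\theta'$ of
$$\frac{y(\theta)-y(\theta')}{\theta-\theta'}\qquad\text{and}\qquad\frac{z(\theta)-z(\theta')}{\theta-\theta'}.$$
By hypothesis this resultant has no zero in $\mathfrak m$. So
$$G_Z(z)=\text{unit}\cdot s^e\,\partial y/\partial\theta\tag{2}$$
for some $e\ge0$.

For $N\ge2$ restrict everything to the smooth formal curve $s=y^N$, on which $\theta$ is a parameter and $y$ has order $n$. A series $s^a(g(\theta)+\text{multiples of }s)$ with $g\neq0$ acquires the order $aNn+\operatorname{ord}g$ when $N$ is large. By (2), $G$ specializes to the irreducible equation of a plane branch.

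Let $n=d_1>\cdots>d_{h+1}=1$ be the sequence of greatest common divisors attached to this branch. We let $N$ tend to infinity through values for which the sequence is constant. Let $G_i\in\mathbf C[[y,s]][Z]$ be the approximate $d_i$-th root of $G$; its formation commutes with specialization. Call $\beta_i$ the order of $G_i(z)$ on the curve. The Abhyankar–Moh theory of branches (see [GP]) gives
$$\gcd(d_i,\beta_i)=d_{i+1},\qquad \operatorname{ord}G_Z(z)=\sum_i(d_i/d_{i+1}-1)\beta_i .$$

Write $\beta_i=e_iNn+b_i$ as above, with $e_i,b_i\ge0$ independent of $N$. Comparing the constant terms with those given by (2), we get
$$\sum_i(d_i/d_{i+1}-1)\,b_i=n-1=\sum_i(d_i/d_{i+1}-1)\,d_{i+1}.$$
But $\gcd(d_i,b_i)=d_{i+1}$, so $b_i\ge d_{i+1}$. Equality therefore holds for each $i$, and in particular $b_1<n$.

Now $G_1=Z-c(y,s)$ with $c(0,0)=0$, so $G_1(z)$ restricted to $s=0$ has order at least $n$. Since $b_1<n$, we must have $e_1>0$. This says that the branch lies on the smooth curve $z=c(y,0)$. The lemma follows, and with it Theorem 1. ♣

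**Proof of Theorem 2.** Suppose that $\omega/df$ extends holomorphically. We shall construct a nontrivial grading of $B$. By Theorem 1 we may then take $f=z$, which is absurd because $dx\wedge dy$ has a pole at infinity.

Put $\widetilde B=B[s]/(s^N-f)$ and $\widetilde U=\operatorname{Spec}\widetilde B$. By semistable reduction, for a suitable $N$ there is a smooth projective $Y\supset\widetilde U$ with a morphism $s\colon Y\to\mathbf P^1$ such that $D+Y_0+Y_\infty$ is reduced with simple normal crossings. Here $D$ is the horizontal part of $Y\setminus\widetilde U$. Call $\overline F$ a general fiber of $Y$.

We may also assume that $T^N$ is unipotent. By Lemma 1 it generates the whole monodromy group of $\mathrm H^*(F)$ and $\mathrm H^*_c(F)$ over the $s$-line. By Deligne's semisimplicity theorem, this group acts trivially on the graded pieces for the weight. Our reference for mixed Hodge theory is [De], and we write $\mathrm{Fil}$ for the Hodge filtration.

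**Lemma 8.** *Every holomorphic 2-form on $Y$ lifts to a class in $\mathrm{Fil}^2\mathrm H^2(Y,D)$. Moreover*
$$\omega=\sum_{c\in\mathbf Z}s^c\,\alpha_c\wedge\frac{ds}s,$$
*a finite sum in which the $\alpha_c$ are holomorphic 2-forms on $Y$.*

**Proof.** The sequence $\mathrm H^1(\overline F)\to\mathrm H^1(D\cap\overline F)\to\mathrm H^2_c(F)$, together with semisimplicity, shows that the monodromy is trivial on $\mathrm H^1(D_k\cap\overline F)$ for each component $D_k$ of $D$. So over a small Zariski open set $V\subset\mathbf P^1$, the second cohomology of $D_k$ is made of classes of type $(1,1)$ and of $\mathrm H^1(V)\otimes\mathrm H^1(D_k\cap\overline F)$, which has weight 3. Hence $D_k$ has no holomorphic 2-forms.

Since $\mathrm{Fil}^2$ meets the weights $\le1$ trivially, $\mathrm{Fil}^2\mathrm H^2(D)$ injects into $\bigoplus\mathrm H^2(D_k)$. It is therefore zero, and the first statement follows by strictness.

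The orthogonal complement of the boundary curves in $\mathrm H^2(\overline F)$ contains $\mathrm H^{2,0}(\overline F)$ and injects into $\mathrm H^2(F)$, so it has trivial monodromy. By the global invariant cycle theorem, a basis of $\mathrm H^{2,0}(\overline F)$ extends to holomorphic forms $\beta_k$ on $Y$. By our assumption $\omega=\sum a_k(s)\beta_k\wedge ds/s$ with $a_k\in\mathbf C(s)$.

Let $s_1\in\mathbf C^*$ and $j\ge0$. The residue of $(s-s_1)^ja_k\,ds/s$ at $s_1$ is an integral of $(s-s_1)^j\omega$ over a 3-cycle in the preimage in $\widetilde U$ of a small disc around $s_1$. By Lemma 1 this preimage has the cohomology of $F$, so the integral vanishes. Thus the $a_k$ are Laurent polynomials. ♣

Let $c$ be the least index for which $\alpha=\alpha_c$ is nonzero on $\overline F$. Call $I$ the set of components of $Y_0$ on which $\alpha$ is nonzero, and $J$ the corresponding set for $Y_\infty$. For $\phi\in\widetilde B$ put
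$$v(\phi)=\min_{E\in I}\operatorname{ord}_E\phi,\qquad \deg\phi=\max_{E\in J}(-\operatorname{ord}_E\phi).$$

**Lemma 9.** *The sets $I$ and $J$ are nonempty, and $v(\phi)\le\deg\phi$ for every $\phi\neq0$.*

**Proof.** The lift of $\alpha$ given by Lemma 8 restricts to a monodromy invariant class $\gamma\in\mathrm H^2_c(F,\mathbf C)=\mathrm H_2(F,\mathbf C)$, with
$$\int_\gamma\bar\alpha=\int_{\overline F}\alpha\wedge\bar\alpha>0 .$$

Let $Y^\circ$ be any dense Zariski open subset of the union of the components in $I$ that avoids $D$ and the singular locus of $Y_0$. Put $Z=Y_0\setminus Y^\circ$. The restriction of the lift to $(Z,D\cap Y_0)$ lies in $\mathrm{Fil}^2$, and vanishes on the two-dimensional components of $Z$, so it is zero. Hence its restriction to $(Y_0,D\cap Y_0)$ comes from $\mathrm H^2_c(Y^\circ)=\mathrm H_2(Y^\circ)$.

Since $s$ is a submersion along $Y^\circ$, for small $|s|$ the class $\gamma$ is represented by the translate of a compact cycle of $Y^\circ$. In particular $I\neq\emptyset$. The same holds at $\infty$.

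Suppose that $v(\phi)>\deg\phi$. Replacing $\phi$ by $s^n\phi^2$ for a suitable $n$, we may assume that it vanishes on every component in $I\cup J$. Fix a general fiber $F$, lying over a ray from $0$ to $\infty$ along which $\widetilde U$ is topologically trivial. Take $\epsilon>0$, and put $W=\{|\phi|<\epsilon\}\subset\widetilde U$.

Choose $Y^\circ$ disjoint from the poles of $\phi$. As $s$ runs over a small circle, the cycles above sweep out a 3-cycle $M_0$ in $W$. A large circle gives in the same way a 3-cycle $M_\infty$ in $W$. Both meet a fiber in the class $\gamma$, so by Lemma 1 they are homologous in $\widetilde U$.

Now $W$ is a Runge domain in a Stein threefold, so $\mathrm H_3(W)\to\mathrm H_3(\widetilde U)$ is injective ([AN]). Thus $M_0-M_\infty$ bounds a chain in $W$. Cutting this chain first with the preimage of the ray and then with $F$, we represent $\gamma$ by a cycle in $F\cap W$.

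On a model of $\overline F$ where $\phi$ is a morphism, the set $\{|\phi|<\epsilon\}$ is empty or retracts onto a curve when $\epsilon$ is small. So $\bar\alpha$ is exact on it, contradicting $\int_\gamma\bar\alpha>0$. ♣

We deduce that the sum in Lemma 8 has a single term. Write $s^c\alpha\wedge ds/s=g\,\omega$ with $g\in\widetilde B$. By the choice of $c$, we have $v(g-1)>0$.

On the open stratum of a component $E\in J$, take a compact 2-cycle on which $\alpha$ has a nonzero period. The period of $\omega/(ds/s)$ on its translates is a Laurent polynomial with a nonzero term in $s^c$. So $\omega/(ds/s)$ grows at least like $|s|^c$ along $E$, and hence $\deg(g-1)\le0$. Lemma 9 now gives $g=1$, that is,
$$\omega=s^c\,\alpha\wedge ds/s .\tag{3}$$

Let $R'$ be the ring of all $\phi\in\widetilde B$ with $v(\phi)\ge0\ge\deg\phi$. By Lemma 9 its nonzero elements have $v=0$, so $R'\otimes\mathbf C[s^{\pm1}]$ injects into $\widetilde B$. We show that this injection becomes an isomorphism over $\mathbf C(s)$.

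The vector bundles $s_*\mathcal O(m(K_{Y/\mathbf P^1}+D))$ are weakly positive ([Fu]), so on $\mathbf P^1$ they are generated by global sections. Since $K_{Y/\mathbf P^1}\sim K_Y+Y_0+Y_\infty$, these sections have the form $\phi\,(\alpha\wedge ds/s)^m$ with $\phi\in R'$. On the other hand $\alpha$ is holomorphic. So for any function $\phi$ on the generic fiber of $\widetilde U$, the form $\phi\alpha^m$ is logarithmic when $m$ is large. Hence $R'$ spans all these functions over $\mathbf C(s)$.

It follows that $F'=\operatorname{Spec}R'$ is a smooth affine surface, and that $\widetilde U\to F'\times\mathbf G_m$ is an isomorphism over the generic point of $\mathbf G_m$. The form $\alpha$, being holomorphic on $Y$, is the pullback of a form on $F'$. By (3) the nowhere vanishing form $\omega$ is then the pullback of a regular form. So our morphism is étale, and therefore an open embedding. The complement of its image is a divisor contained in finitely many fibers. These fibers are irreducible and meet the image, so $\widetilde U=F'\times\mathbf G_m$.

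Finally, (3) determines $\alpha$, so the deck transformations of $\widetilde U\to U$ multiply $\alpha$ by scalars. The field $s\,\partial/\partial s$ of the product is the only one that lies in the kernel of $\alpha$ and sends $s$ to $s$, so it is invariant. The grading of $\widetilde B$ thus induces a grading of $B$ in which $f$ has degree $N$, and the proof is complete. ♣
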